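\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Rates in the almost sure invariance principle for $\R^d$-valued martingales via a backward coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the strong approximation theorem of Cuny, Dedecker and Merlev\`ede for $\R^d$-valued martingales with stationary increments having a moment of order $p\in\,]2,3]$. The Gaussian variables are built one at a time, backwards, with the help of an auxiliary conditionally Gaussian vector whose covariance absorbs the fluctuations of the conditional covariances of the martingale. The proof needs neither a rate in the central limit theorem nor a Fuk--Nagaev inequality. It uses only one of the two projective conditions of the original statement, and it lowers the powers of the logarithm when $p=3$. Reversed martingale differences are covered as well.
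\end{abstract}

\section{Introduction}

Let $(M_n)$ be a martingale with stationary increments $(d_k)$ in $L^p$, $p>2$. An almost sure invariance principle (ASIP) is a construction of independent and identically distributed (iid) Gaussian variables whose partial sums stay close to $M_n$. For real martingales, the Skorokhod embedding reduces the question to the study of the conditional variances. For $p\le4$ it leads to the rate $n^{1/p}$, up to logarithms, under projective conditions (see for instance Dedecker, Doukhan and Merlev\`ede \cite{DDM}). This tool is not available in higher dimension, and the results of Morrow and Philipp \cite{MorP}, Eberlein \cite{Eb} and Monrad and Philipp \cite{MonP} give rates of the form $n^{1/2-\varepsilon}$.

\medskip

Cuny, Dedecker and Merlev\`ede \cite[Theorem 2.1]{CDM} reached the rate $n^{1/p}$, up to logarithms, in every dimension, for $p\in\,]2,3]$. From this theorem they deduced the ASIP for the Iwasawa cocycle and the Cartan projection of random walks on reductive groups. Their proof, which is the only one we know of, cuts the martingale into blocks and couples each block sum with a Gaussian vector. The cost of this coupling is estimated by the Lindeberg method with two nested dyadic expansions. The oscillations inside the blocks are controlled by a Fuk--Nagaev inequality. Both estimates rest on the work of Dedecker, Merlev\`ede and Rio \cite{DMR} on minimal distances in the central limit theorem.

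\medskip

Our goal is to prove the same theorem by a direct construction. Write $\Sigma=\E(d_0d_0^t)$, let $A_k$ be the conditional covariance of $d_k$ given the past, and fix a level $m$. As long as $\sum_{i\le k}(A_i-\Sigma)$ has norm at most $m$, the predictable matrices $\Gamma_k=2mI-\sum_{i\le k}(A_i-\Sigma)$ lie between $mI$ and $3mI$, and
\[
A_k+\Gamma_k=\Gamma_{k-1}+\Sigma\,.
\]
If $\xi_k$ is conditionally Gaussian with covariance $\Gamma_k$, one Taylor expansion shows that $d_k+\xi_k$ is close to a Gaussian vector with covariance $\Gamma_{k-1}+\Sigma$. We split that vector into two independent parts, $\xi_{k-1}$ and $N_k$, with covariances $\Gamma_{k-1}$ and $\Sigma$, and repeat with $k-1$ in place of $k$. The $N_k$ turn out to be iid. The relations $d_k+\xi_k\approx\xi_{k-1}+N_k$ telescope, so that all the partial sums are approximated at once, the main error being a Gaussian maximum of order $\sqrt{m\log n}$. When the sum of the $A_i-\Sigma$ exceeds the level $m$, we restart it from $0$. The projective condition serves only to count these restarts.

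\medskip

Several ingredients come from earlier work. Smoothing each Lindeberg step by a Gaussian vector with predictable covariance is a classical device, see Bolthausen \cite{Bo}. Combined with stopping and Gaussian completion, it is used for vector-valued martingales by Belloni and Oliveira \cite{BO}, Cattaneo, Masini and Underwood \cite{CMU}, and Fang, Koike and Su \cite{FKS}. These papers are the closest to our one-step estimate, but their bounds concern the terminal sum. The additional point here is to split off $N_k$ at every step, which keeps $\Gamma_k$ of order $m$ and produces a coupling of paths. The use of conditional optimal couplings on successive dyadic intervals follows \cite{CDM} and Merlev\`ede and Rio \cite{MR}. The restarts are counted by adapting the dyadic induction of Peligrad and Utev \cite{PU} (see Wu and Zhao \cite{WZ} for exponents below $2$) to sums of increments between stopping times, in the spirit of L\'epingle's variation inequalities \cite{Le}.

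\medskip

Section \ref{sec:results} contains the statement and its comparison with \cite{CDM}. The proofs are given in Section \ref{sec:proofs}, and the inequality that counts the restarts is proved in the appendix.

\section{Rates in the ASIP for $\R^d$-valued martingales}\label{sec:results}

Let $\theta$ be a bimeasurable, measure preserving bijection of a probability space $(\Omega,\mathcal A,\P)$. Let $\F_0\subset\mathcal A$ be a $\sigma$-algebra such that $\F_n=\theta^{-n}\F_0$ is non-decreasing in $n$. A stationary sequence of martingale differences is a sequence $d_n=d_0\circ\theta^n$, where $d_0$ is integrable, $\F_0$-measurable and such that $\E(d_0|\F_{-1})=0$. We denote by $|\cdot|$ the euclidean norm on $\R^d$, by $(x)_i$ the coordinates of $x\in\R^d$, and by $\NN(0,\Gamma)$ the centered Gaussian law with covariance matrix $\Gamma$, which may be singular.

\begin{Theorem}\label{main}
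Let $p\in\,]2,3]$, and let $(d_n)_{n\in\Z}$ be a stationary sequence of $\R^d$-valued martingale differences with $\E|d_0|^p<\infty$. Set $M_n=\sum_{k=1}^nd_k$ and $\Sigma=\E(d_0d_0^t)$. Suppose that, for all $1\le i,j\le d$,
\begin{equation}\label{cond}
\sum_{n\ge1}\frac1{n^{1+2/p}}\,\big\|\E\big((M_n)_i(M_n)_j\,\big|\,\F_0\big)-n\Sigma_{ij}\big\|_{p/2}<\infty\,.
\end{equation}
Then the following hold on an extension of the probability space.
\begin{enumerate}
\item There is an iid sequence $(N_i)_{i\ge1}$ with law $\NN(0,\Sigma)$ such that, for every $\varepsilon>0$,
\[
M_n-\sum_{i=1}^nN_i=o\big(n^{1/p}(\log n)^{\frac{p+1}{2p}+\varepsilon}\big)\quad\text{almost surely.}
\]
\item There is an iid sequence $(N_i)_{i\ge1}$ with law $\NN(0,\Sigma)$ such that
\[
\Big\|\max_{1\le k\le n}\Big|M_k-\sum_{i=1}^kN_i\Big|\,\Big\|_1=O\big(n^{1/p}(\log n)^{\frac{p-1}{2p}}\big)\,.
\]
\end{enumerate}
\end{Theorem}

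\begin{Remark}
Theorem \ref{main} contains Theorem 2.1 of \cite{CDM}. That theorem assumes \eqref{cond} together with a second condition, in which the weight is $n^{p/2-3}$ and the norm is a weighted $L^1$ norm of the quantile function, denoted there by $\|\cdot\|_{1,\Phi,p}$. The second condition is not needed here. For $p<3$ the rates are those of \cite{CDM}. For $p=3$ the powers of $\log n$ are $2/3+\varepsilon$ and $1/3$, instead of $1+\varepsilon$ and $2/3$. The rate in the central limit theorem given in \cite[Theorem 2.2]{CDM} is a separate result, which we neither use nor reprove.
\end{Remark}

\begin{Remark}[Reversed martingale differences]\label{reversed}
Let $(\G_n)_{n\in\Z}$ be a stationary non-increasing sequence of $\sigma$-algebras, and let $(d_n)_{n\in\Z}$ be a stationary sequence in $L^p$ such that $d_n$ is $\G_n$-measurable and $\E(d_n|\G_{n+1})=0$. If \eqref{cond} holds with $\G_{n+1}$ in place of $\F_0$, then both conclusions of Theorem \ref{main} hold. This is proved in Section \ref{sec:rev}.
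\end{Remark}

\begin{Remark}[Random walks on linear groups]
In \cite{CDM}, a centered cocycle along the random walk is written as a martingale plus an $L^p$ coboundary, and the martingale is shown to satisfy a condition stronger than \eqref{cond}. The coboundary contributes $o(n^{1/p})$ almost surely, and $O(n^{1/p})$ to the $L^1$ norm of the maximum. Theorem \ref{main} can therefore replace \cite[Theorem 2.1]{CDM} in that application, the reduction itself being unchanged.
\end{Remark}

\section{Proofs}\label{sec:proofs}

We write $\E_k$ for $\E(\,\cdot\,|\F_k)$, and we set $q=p/2\in\,]1,3/2]$. The letter $C$ stands for constants depending only on $p$, $d$, $\E|d_0|^p$ and the sums of the series \eqref{cond}.

\subsection{Preliminaries}

Both items of Theorem \ref{main} come from the following coupling over a finite horizon.

\begin{Lemma}\label{key}
Suppose that the assumptions of Theorem \ref{main} hold. Let $n$ be a power of $2$, let $m\ge1$ be a real number, and let $U_1,\dots,U_{n+1}$ be iid, uniform on $[0,1]$ and independent of $\F_n$. There are random vectors $N_1,\dots,N_n$ and $\xi_0,\dots,\xi_n$, measurable with respect to $\F_n\vee\sigma(U_1,\dots,U_{n+1})$, such that:
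\begin{enumerate}
\item[(i)] $(N_1,\dots,N_n)$ has law $\NN(0,\Sigma)^{\otimes n}$ and is independent of $\F_0$;
\item[(ii)] $\E\exp\big(|\xi_k|^2/(12m)\big)\le2^{d/2}$ for $0\le k\le n$;
\item[(iii)] the errors $e_k=(d_k+\xi_k)-(\xi_{k-1}+N_k)$ satisfy $\sum_{k=1}^n\E|e_k|\le Cn\,m^{(1-p)/2}$.
\end{enumerate}
\end{Lemma}

By the definition of $e_k$, we have for all $0\le a\le b\le n$
\begin{equation}\label{telescope}
\Big|\sum_{k=a+1}^b(d_k-N_k)\Big|=\Big|\xi_a-\xi_b+\sum_{k=a+1}^be_k\Big|\le2\max_{0\le k\le n}|\xi_k|+\sum_{k=1}^n|e_k|\,.
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{sec:thm}

Take $s=1$ for Item 1 and $s=-1$ for Item 2. For every integer $L\ge0$, set
\[
m_L=\big(4^L(L+1)^s\big)^{1/p}\ge1\,.
\]
Apply Lemma \ref{key} to the shifted sequence $(d_{2^L-1+k},\F_{2^L-1+k})_{k}$, with $n=2^L$ and $m=m_L$. For each $L$ we use a new family of uniform variables, independent of $\mathcal A$ and of the other families. This defines $N_i$ for $2^L\le i<2^{L+1}$. By (i), this group of vectors is independent of the $\sigma$-algebra generated by $\F_{2^L-1}$ and the earlier families of uniform variables. The $N_i$ with $i<2^L$ are measurable with respect to that $\sigma$-algebra. Hence $(N_i)_{i\ge1}$ is iid with law $\NN(0,\Sigma)$.

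Let $\xi_L^*$ and $\EE_L$ be the values of $\max_k|\xi_k|$ and $\sum_k|e_k|$ in the $L$-th application of the lemma. By \eqref{telescope},
\begin{equation}\label{sumL}
\max_{1\le k\le n}\Big|M_k-\sum_{i=1}^kN_i\Big|\le\sum_{0\le L\le\log_2n}\big(2\xi_L^*+\EE_L\big)\,,
\end{equation}
while (ii) and (iii) give
\begin{equation}\label{twobounds}
\E\exp\Big(\frac{(\xi_L^*)^2}{12m_L}\Big)\le2^{L+1+d/2}\quad\text{and}\quad\E(\EE_L)\le C\,2^{L/p}(L+1)^{-s\frac{p-1}{2p}}\,.
\end{equation}
Note also that $\sqrt{m_L(L+1)}=2^{L/p}(L+1)^{\frac{p+s}{2p}}$.

\medskip

\noindent{\bf End of the proof of Item 1.} Here $s=1$. By \eqref{twobounds} and Markov's inequality, the probabilities $\P\big((\xi_L^*)^2>24\,m_L(L+1)\big)$ are summable. Hence $\xi_L^*=O\big(2^{L/p}(L+1)^{\frac{p+1}{2p}}\big)$ almost surely. Moreover, for every $\varepsilon>0$,
\[
\E\sum_{L\ge0}\frac{\EE_L}{2^{L/p}(L+1)^{\frac{p+1}{2p}+\varepsilon}}\le C\sum_{L\ge0}\frac1{(L+1)^{1+\varepsilon}}<\infty\,.
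\]
Therefore $2\xi_L^*+\EE_L=o\big(2^{L/p}(L+1)^{\frac{p+1}{2p}+\varepsilon}\big)$ almost surely, and Item 1 follows from \eqref{sumL}.

\medskip

\noindent{\bf End of the proof of Item 2.} Here $s=-1$. By \eqref{twobounds} and Jensen's inequality, $\E(\xi_L^*)\le C\sqrt{m_L(L+1)}$. Therefore $\E(2\xi_L^*+\EE_L)\le C\,2^{L/p}(L+1)^{\frac{p-1}{2p}}$, and Item 2 follows from \eqref{sumL}. \hfill$\square$

\subsection{Proof of Lemma \ref{key}}

For two probabilities on $\R^d$ with a finite first moment, let $W_1$ be the minimum of $\E|X-Y|$ over their couplings $(X,Y)$. By the Kantorovich--Rubinstein theorem, this is also the supremum of the differences between their integrals of $1$-Lipschitz functions. We need two standard facts. The first is one step of the Lindeberg method.

\begin{Lemma}\label{onestep}
Let $X$ be a centered random vector in $L^p$, with law $P_X$ and covariance matrix $A$. Let $\Gamma$ be a symmetric matrix with $\Gamma\ge mI$, where $m>0$. Then
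\[
W_1\big(P_X*\NN(0,\Gamma),\,\NN(0,\Gamma+A)\big)\le4\,m^{(1-p)/2}\,\E|X|^p\,.
\]
\end{Lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz, let $g=f*\NN(0,\Gamma)$, and let $Y$ have law $\NN(0,A)$. We have to bound $\E g(X)-\E g(Y)$. Write $g(x)=\E h(x+\sqrt m\,Z)$, where $Z$ is standard Gaussian and $h=f*\NN(0,\Gamma-mI)$ is $1$-Lipschitz. Let $v$ be a unit vector. Putting one derivative on $h$ and the others on the Gaussian density, we get
\[
|\partial_v^2g|\le m^{-1/2}\,\E|\langle v,Z\rangle|\le m^{-1/2}\quad\text{and}\quad|\partial_v^3g|\le m^{-1}\,\E|\langle v,Z\rangle^2-1|\le2m^{-1}\,.
\]
So $g(x)$ differs from its Taylor polynomial of degree $2$ at the origin by at most
\[
\min\big(m^{-1/2}|x|^2,\,m^{-1}|x|^3\big)\le m^{(1-p)/2}|x|^p\,.
\]
This polynomial has the same expectation at $X$ and at $Y$. Finally $\E|Y|^4\le3(\E|Y|^2)^2=3(\E|X|^2)^2$, whence $\E|Y|^p\le3\,\E|X|^p$.
\end{proof}

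The second fact is that optimal couplings can be realized conditionally, as in R\"uschendorf \cite{Ru}.

\begin{Lemma}\label{condcoupling}
Let $\B$ be a $\sigma$-algebra, let $X$ be an integrable random vector, and let $\Gamma$ be a $\B$-measurable covariance matrix. Let $U$ be uniform on $[0,1]$ and independent of $\B\vee\sigma(X)$. There is a $\B\vee\sigma(X,U)$-measurable pair $(\xi,N)$ whose conditional law given $\B$ is $\NN(0,\Gamma)\otimes\NN(0,\Sigma)$, and such that
\[
\E\big(|X-(\xi+N)|\,\big|\,\B\big)=W_1\big(P_{X|\B},\,\NN(0,\Gamma+\Sigma)\big)\quad\text{almost surely.}
\]
\end{Lemma}

\begin{proof}
An optimal coupling of two laws can be chosen as a measurable function of these laws \cite[Corollary 5.22]{Vi}. Make this choice for $P_{X|\B}$ and $\NN(0,\Gamma+\Sigma)$, and draw the second coordinate $Y$ from its conditional law given that the first one equals $X$. Then draw $(\xi,N)$ from $\NN(0,\Gamma)\otimes\NN(0,\Sigma)$ conditioned on $\xi+N=Y$. A draw from a probability kernel can be written as a measurable function of its argument and of an independent uniform variable \cite[Lemma 3.22]{Ka}, so $U$ suffices for these two draws.
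\end{proof}

We now prove Lemma \ref{key} in four steps. For a $d\times d$ matrix $A$, set $|A|_q=\big(\sum_{i,j}|A_{ij}|^q\big)^{1/q}$. Since $q\le2$, this norm dominates the operator norm. If $A$ is random, set $\|A\|_q=(\E|A|_q^q)^{1/q}$.

\medskip

\noindent{\bf Step 1. The covariances $\Gamma_k$.} Let
\[
A_k=\E_{k-1}(d_kd_k^t)\,,\qquad S_0=0\,,\qquad S_k=\sum_{i=1}^k(A_i-\Sigma)\,.
\]
Define the restart times by $\tau_0=0$ and
\[
\tau_i=\inf\{k>\tau_{i-1}:|S_k-S_{\tau_{i-1}}|_q>m\}\,,\qquad\inf\emptyset=\infty\,.
\]
For $k\ge1$, let $B_k$ be the event that $k$ is one of the $\tau_i$. Set
\[
\Gamma_k=2mI-(S_k-S_{\tau_i})\qquad\text{for }\tau_i\le k<\tau_{i+1}\,.
\]
For $k\ge1$, the matrix $\Gamma_k$ and the event $B_k$ are determined by $S_1,\dots,S_k$, so they are $\F_{k-1}$-measurable. By construction,
\begin{equation}\label{balance}
mI\le\Gamma_k\le3mI\,,\qquad\text{and}\qquad A_k+\Gamma_k=\Gamma_{k-1}+\Sigma\ \text{ outside }B_k\,.
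\end{equation}

\medskip

\noindent{\bf Step 2. The backward construction.} We construct $\xi_n,\xi_{n-1},\dots,\xi_0$ in this order, in such a way that
\begin{equation}\label{induction}
\xi_k\text{ is }\F_n\vee\sigma(U_{k+1},\dots,U_{n+1})\text{-measurable}\quad\text{and}\quad P_{\xi_k|\F_k}=\NN(0,\Gamma_k)\,.
\end{equation}
First use $U_{n+1}$ to draw $\xi_n$ with conditional law $\NN(0,\Gamma_n)$ given $\F_n$. Suppose next that $\xi_k$ satisfies \eqref{induction} for some $k\ge1$. Apply Lemma \ref{condcoupling} with $\B=\F_{k-1}$, $X=d_k+\xi_k$, $\Gamma=\Gamma_{k-1}$ and $U=U_k$, and call $(\xi_{k-1},N_k)$ the resulting pair. Then $\xi_{k-1}$ satisfies \eqref{induction} at rank $k-1$, and the construction goes on.

Let $Z$ be standard Gaussian. By \eqref{balance} and \eqref{induction}, the expectation in (ii) is at most $\E\exp(|Z|^2/4)=2^{d/2}$. This proves (ii).

\medskip

\noindent{\bf Step 3. Independence.} Let $\HH_k=\F_k\vee\sigma(\xi_k,U_1,\dots,U_k)$ for $0\le k\le n$. The pair $(\xi_{k-1},N_k)$ is measurable with respect to $\F_{k-1}\vee\sigma(d_k+\xi_k,U_k)\subset\HH_k$. Hence $\HH_{k-1}\subset\HH_k$, and $N_k$ is $\HH_k$-measurable.

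Given $\F_{k-1}$, the pair $(\xi_{k-1},N_k)$ has law $\NN(0,\Gamma_{k-1})\otimes\NN(0,\Sigma)$, and the second factor is not random. So $N_k$ has law $\NN(0,\Sigma)$ and is independent of $\F_{k-1}\vee\sigma(\xi_{k-1})$. In addition, $(U_1,\dots,U_{k-1})$ is independent of $\F_n\vee\sigma(U_k,\dots,U_{n+1})$, which contains $\F_{k-1}\vee\sigma(\xi_{k-1},N_k)$. It follows that $N_k$ is independent of $\HH_{k-1}$. Since $\F_0\vee\sigma(N_1,\dots,N_{k-1})\subset\HH_{k-1}$, this proves (i).

\medskip

\noindent{\bf Step 4. The errors.} The vector $d_k$ is $\F_k$-measurable, and the conditional law of $\xi_k$ given $\F_k$ is $\F_{k-1}$-measurable. Hence $d_k$ and $\xi_k$ are conditionally independent given $\F_{k-1}$, and Step 2 gives
\[
\E_{k-1}|e_k|=W_1\big(P_{d_k|\F_{k-1}}*\NN(0,\Gamma_k),\,\NN(0,\Gamma_{k-1}+\Sigma)\big)\,.
\]
Outside $B_k$, by \eqref{balance} and Lemma \ref{onestep}, this is at most $4m^{(1-p)/2}\,\E_{k-1}|d_k|^p$. On $B_k$ we bound the four terms of $e_k$ separately. Since $|d_k|\le\sqrt m+m^{(1-p)/2}|d_k|^p$, we get
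\[
\E_{k-1}|e_k|\le\sqrt m+m^{(1-p)/2}\,\E_{k-1}|d_k|^p+2\sqrt{3dm}+\sqrt{{\rm tr}\,\Sigma}\,.
\]
As $m\ge1$, it follows that
\begin{equation}\label{errors}
\sum_{k=1}^n\E|e_k|\le4n\,m^{(1-p)/2}\,\E|d_0|^p+C\sqrt m\,\sum_{k=1}^n\P(B_k)\,.
\end{equation}

It remains to count the restarts. By the martingale property, $\E_0(S_\ell)=\E_0(M_\ell M_\ell^t)-\ell\Sigma$. Setting $u_\ell=\|\E_0(S_\ell)\|_q$, condition \eqref{cond} thus reads $\sum_\ell\ell^{-1-1/q}u_\ell<\infty$. By stationarity, $\|\E_a(S_{a+\ell}-S_a)\|_q=u_\ell$ for every $a\ge0$, so that $u_{a+\ell}\le u_a+u_\ell$. Averaging $u_k\le u_\ell+u_{k-\ell}$ over $1\le\ell<k$ gives $u_k\le4k^{-1}\sum_{\ell<k}u_\ell$ for $k\ge2$. Consequently
\[
\sum_{j\ge0}2^{-j/q}u_{2^j}\le u_1+4\sum_{\ell\ge1}u_\ell\sum_{j\,:\,2^j>\ell}2^{-j(1+1/q)}\le u_1+8\sum_{\ell\ge1}\frac{u_\ell}{\ell^{1+1/q}}\le C\,.
\]
Between two consecutive restarts, $S$ moves by more than $m$. Applying Proposition \ref{variation} of the appendix to the stopping times $\tau_i\wedge n$, we obtain
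\[
m^{p/2}\sum_{k=1}^n\P(B_k)\le\sum_{i=1}^n\E\big|S_{\tau_i\wedge n}-S_{\tau_{i-1}\wedge n}\big|_q^q\le Cn\,.
\]
Together with \eqref{errors}, this proves (iii). \hfill$\square$

\subsection{Proof of Remark \ref{reversed}}\label{sec:rev}

For each $L\ge0$, the sequence $(d_{2^{L+1}-k},\G_{2^{L+1}-k})_k$ is a stationary sequence of martingale differences, and it satisfies \eqref{cond}. Apply Lemma \ref{key} to it with $n=2^L$, $m=m_L$ and a new family of uniform variables. Denote by $N_i$ the Gaussian vector paired with $d_i$, for $2^L\le i<2^{L+1}$. This group of vectors is independent of the $\sigma$-algebra generated by $\G_{2^{L+1}}$ and the later families of uniform variables. The $N_i$ with $i\ge2^{L+1}$ are measurable with respect to that $\sigma$-algebra, so $(N_i)_{i\ge1}$ is iid. Since \eqref{telescope} holds for every interval of indices, \eqref{sumL} remains true. The rest of Section \ref{sec:thm} applies without change. \hfill$\square$

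\section{Appendix}

We use the inequality of von Bahr and Esseen \cite{vBE}: if $1\le q\le2$ and $(X_c)$ is a finite sequence of real martingale differences, then $\E|\sum_cX_c|^q\le2\sum_c\E|X_c|^q$. Applied entry by entry, it also holds for matrices with the norm $|\cdot|_q$.

\begin{Proposition}\label{variation}
Let $q\in\,]1,2]$ and $n=2^r$. Let $S_0=0$, and for $1\le k\le n$ let $S_k$ be an $\F_{k-1}$-measurable random matrix in $L^q$. Suppose that $\|\E_a(S_{a+\ell}-S_a)\|_q\le u_\ell$ whenever $0\le a<a+\ell\le n$. Then, for any stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_n\le n$,
\[
\Big(\sum_{i=1}^n\E\big|S_{\tau_i}-S_{\tau_{i-1}}\big|_q^q\Big)^{1/q}\le4\,n^{1/q}\sum_{j=0}^r2^{-j/q}u_{2^j}\,.
\]
\end{Proposition}

\begin{proof}
For a family $T=(T_i)_{1\le i\le n}$ of random matrices, let $[T]=\big(\sum_i\E|T_i|_q^q\big)^{1/q}$. This is a norm. For $0\le j\le r$ and $1\le b\le2^{r-j}$, set
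\[
z_b^j=\E_{(b-1)2^j}\big(S_{b2^j}-S_{(b-1)2^j}\big)\,,\qquad\tau_i^j=\lceil\tau_i/2^j\rceil\,,\qquad T_i^j=\sum_{\tau_{i-1}^j<b\le\tau_i^j}z_b^j\,.
\]
Then $\|z_b^j\|_q\le u_{2^j}$, and $\tau_i^j$ is a stopping time for the filtration $(\F_{b2^j})_{b\ge0}$. Since $S$ is predictable, $T_i^0=S_{\tau_i}-S_{\tau_{i-1}}$. At the other end, $T_i^r$ equals $z_1^r$ for at most one index $i$ and vanishes for the others, so that $[T^r]\le u_{2^r}$. It is therefore enough to prove that
\begin{equation}\label{onescale}
[T^j-T^{j+1}]\le4\,(n/2^j)^{1/q}\,u_{2^j}\qquad\text{for }0\le j<r\,.
\end{equation}
Fix such a $j$. We compare both $T^j$ and $T^{j+1}$ with the family
\[
T_i'=\sum_{\tau_{i-1}^{j+1}<c\le\tau_i^{j+1}}\big(z_{2c-1}^j+z_{2c}^j\big)\,.
\]

The integer $2\tau_i^{j+1}$ is $\tau_i^j$ rounded up to an even number. Hence $T_i'-T_i^j=\rho(\tau_i^j)-\rho(\tau_{i-1}^j)$, where $\rho(b)=z_{b+1}^j$ for odd $b$ and $\rho(b)=0$ for even $b$. Only the indices $i$ with $\tau_{i-1}^j<\tau_i^j$ contribute, and along these indices both $\tau_{i-1}^j$ and $\tau_i^j$ are strictly increasing. By Minkowski's inequality,
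\[
[T'-T^j]\le2\Big(\sum_b\E|z_b^j|_q^q\Big)^{1/q}\le2\,(n/2^j)^{1/q}\,u_{2^j}\,.
\]

Next, for $1\le c\le n/2^{j+1}$, the matrices
\[
w_c=z_{2c-1}^j+z_{2c}^j-z_c^{j+1}=z_{2c}^j-\E_{(c-1)2^{j+1}}\big(z_{2c}^j\big)
\]
are martingale differences for the filtration $(\F_{c2^{j+1}})_{c\ge0}$, and $\|w_c\|_q\le2u_{2^j}$. We have
\[
T_i'-T_i^{j+1}=\sum_cw_c\,{\bf 1}_{\{\tau_{i-1}^{j+1}<c\le\tau_i^{j+1}\}}\,.
\]
The events in this sum belong to $\F_{(c-1)2^{j+1}}$, and for fixed $c$ they are disjoint as $i$ varies. Applying the von Bahr--Esseen inequality for each $i$ and summing over $i$, we get
\[
[T'-T^{j+1}]^q\le2\sum_c\E|w_c|_q^q\le(n/2^j)\,(2u_{2^j})^q\,.
\]
The two bounds together give \eqref{onescale}.
\end{proof}

\end{document}
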